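# Quantum Homogeneous Spaces with a Minimal Projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbb G$ be the $q$-deformation of a simply connected compact simple Lie group. From unitarizable highest weight modules of modified quantized enveloping algebras, De Commer constructed ergodic actions of $\mathbb G$ on finite direct sums of type I factors. We show that, in rank at least two, this finiteness holds for every ergodic action that has a minimal projection and is not induced from a proper Levi subgroup. Every such action comes from De Commer's construction, up to Morita equivalence and an extension of degree at most four. We also determine the number of factors.

## Introduction

Fix a complex simple Lie algebra $\mathfrak g$ and $0<q<1$, and let $\mathbb G$ be the associated simply connected compact quantum group. A *quantum homogeneous space* is a von Neumann algebra with an ergodic action of $\mathbb G$. Those which are finite direct sums of type I factors are the input for De Commer's reflection approach to quantizing non-compact real forms [5, 6]. In [6] he attached a quantum homogeneous space $W^\varepsilon_\lambda=W_\lambda(\mathfrak g;\varepsilon,+)$ to each unitarizable highest weight module of an algebra $U_q(\mathfrak g;\varepsilon,+)$. His main result, [6, Theorem 3.20], is that $W^\varepsilon_\lambda$ is a finite direct sum of type I factors. We extend this to abstract quantum homogeneous spaces and prove a converse.

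Let $I$ index the simple roots, and view $\varepsilon\in\{-1,0,1\}^I$ as a character of the positive root lattice. Put $J=\{r\mid\varepsilon_r\ne0\}$, and let $\mathsf W_J$ be the corresponding parabolic subgroup of the Weyl group $\mathsf W$. Let $\mathsf W_\varepsilon\subseteq\mathsf W_J$ be generated by the reflections in the roots with $\varepsilon_\alpha=1$, and put $\Gamma_\varepsilon=\mathrm{Stab}_{\mathsf W_J}(\varepsilon)/\mathsf W_\varepsilon$.

An equivariant unital inclusion $W\subseteq M$ of finite direct sums of type I factors is an *extension of degree $k$* if minimal projections of $W$ stay minimal in $M$, and each factor of $M$ contains exactly $k$ factors of $W$.

**Main Theorem.** *Let $\mathfrak g$ have rank at least two, and let $M$ be a quantum homogeneous space which is not induced from a proper Levi subgroup. The following are equivalent.*

1. *$M$ contains a minimal projection.*
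2. *$M$ is a finite direct sum of type I factors.*
3. *$M$ is equivariantly Morita equivalent to an extension, of some degree $k$, of some $W^\varepsilon_\lambda$ with $\varepsilon\in\{\pm1\}^I$.*

*In that case $k$ divides $|\Gamma_\varepsilon|$, and $M$ has exactly $[\mathsf W:\mathsf W_\varepsilon]/k$ factors.*

Condition 1 assumes nothing about the rest of $M$, about its centre, or about the multiplicities of the action. The group $\Gamma_\varepsilon$ embeds in the $2$-torsion of the centre of the simply connected group [14]. So $k\in\{1,2,4\}$, and $k=1$ in types $A_{2n},E_6,E_8,F_4,G_2$. The implication $1\Rightarrow2$ fails if either hypothesis of the theorem is dropped.

The proof also gives information without these hypotheses. Every type I factor summand of a quantum homogeneous space has a signature $\varepsilon$ (Theorem 2.1). Up to Morita equivalence, it shares a minimal projection with an embedded $W^\varepsilon_\lambda$ (Theorem 4.1). Finiteness holds unless $\varepsilon$ is negative at an isolated vertex of $J$ (Theorem 4.3).

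Earlier work related the algebras of [6] to quantum flag manifolds [9] and quantum symmetric spaces [7]. In type A, their irreducible big cell representations were classified in [8], which is close to our count of factors in that type. Hoshino [11] studies classification under assumptions on the fusion rules. For $SU_q(2)$, De Commer and Yamashita [10] determined when the *C\*-algebra* of a quantum homogeneous space is of type I. Our symbols and the estimate in Lemma 1.3 are variants of tools from Berezin quantization, cf. [1, 2].

We do not treat

- type I summands with diffuse centre,
- the question of which highest weights are unitarizable,
- the classification when $\varepsilon$ is negative at an isolated vertex of $J$.

Section 1 introduces symbols. Section 2 produces a representation of $U_q(\mathfrak g;\varepsilon,+)$ from a minimal projection. Section 3 counts the factors of $W^\varepsilon_\lambda$. Section 4 proves the embedding and finiteness theorems, and Section 5 deals with induction. Appendix A contains a rank two computation, and Appendix B the counterexamples.

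## 1. Ergodic actions and symbols

We follow the notation of [6]. The simple roots are $\alpha_r$, the fundamental weights are $\omega_r$, and
$$\rho=\sum_r\omega_r,\qquad a_{rs}=(\alpha_r^\vee,\alpha_s),\qquad q_r=q^{(\alpha_r,\alpha_r)/2}.$$
The $*$-algebra $U_q(\mathfrak g;\varepsilon,\eta)$ is generated by self-adjoint elements $K_\omega$, multiplicative in $\omega\in P$, and by $X_r^+$ and $X_r^-=(X_r^+)^*$. They satisfy the quantum Serre relations and
$$K_\omega X_r^\pm K_\omega^{-1}=q^{\pm(\omega,\alpha_r)/2}X_r^\pm,\qquad [X_r^+,X_s^-]=\delta_{rs}\frac{\varepsilon_rK_{\alpha_r}^2-\eta_rK_{\alpha_r}^{-2}}{q_r-q_r^{-1}}.\tag{1.1}$$
The formulas $\Delta K_\omega=K_\omega\otimes K_\omega$ and $\Delta X_r^\pm=X_r^\pm\otimes K_{\alpha_r}+K_{\alpha_r}^{-1}\otimes X_r^\pm$ define $*$-homomorphisms
$$U_q(\mathfrak g;\varepsilon,\eta)\to U_q(\mathfrak g;\varepsilon,\zeta)\otimes U_q(\mathfrak g;\zeta,\eta).$$

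Write $U^\varepsilon=U_q(\mathfrak g;\varepsilon,+)$ and $U=U_q(\mathfrak g;+,+)$. Then $U$ acts on $U^\varepsilon$ by $x\lhd h=S(h_{(1)})xh_{(2)}$. For a positive character $b$ of $P$, the substitution
$$K_\omega\mapsto b_\omega K_\omega,\qquad X_r^\pm\mapsto b_{\alpha_r}^{-1}X_r^\pm\tag{1.2}$$
respects this action. It reduces any real $\varepsilon$ to one in $\{-1,0,1\}^I$.

Weights are written additively, so $K_\omega$ acts by $q^{(\omega,\nu)/2}$ in weight $\nu$. Let $U^+_\beta$ be the span of the words of weight $\beta$ in the $X_r^+$. For $\mu\in P^+$, let $V_\mu$ be the irreducible unitary $U$-module with unit highest weight vector $v_\mu$, and put $d_\mu=\mathrm{Tr}_{V_\mu}(K_\rho^{-4})$. "Large $\mu$" and "$\mu\to\infty$" refer to multiples of $\rho$. By Weyl's formula, for fixed $\beta \in P$, the numbers $q^{2(\rho,\mu+\beta)}d_{\mu+\beta}$ tend to a positive constant independent of $\beta$.

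Let $V^\varepsilon_\lambda$ be the simple $U^\varepsilon$-module with real highest weight $\lambda$. We use three results from [6].

- **(a)** [Lemma 2.4, Proposition 3.2] The locally finite part $U^\varepsilon_{\rm fin}$ is generated as an algebra by the finite-dimensional $*$-stable modules $F_r=K_{\omega_r}^{-4}\lhd U$. Expanding the coproduct gives $\Delta(F_r)\subseteq F_r\otimes U$.
- **(b)** [Lemma 2.5, proof of Proposition 3.12] If $V^\varepsilon_\lambda$ and $V^\varepsilon_{\lambda'}$ have the same central character, then $\lambda'+\rho\in\mathsf W(\lambda+\rho)$.
- **(c)** [Theorem 3.20 and the preceding discussion] Let $V^\varepsilon_\lambda$ be unitarizable, and let $B^\varepsilon_\lambda$ be the image of $U^\varepsilon_{\rm fin}$ in $\mathrm{End}(V^\varepsilon_\lambda)$. The invariant state is faithful on its universal C\*-envelope. The associated von Neumann algebra $W^\varepsilon_\lambda$ is a finite direct sum of type I factors.

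Now let $M$ be any quantum homogeneous space. We recall some facts from [3, 4]. The algebraic core $\mathcal A\subseteq M$ is a weakly dense right $U$-module $*$-algebra with finite-dimensional isotypic components. There is a faithful normal invariant state $\varphi$, and its modular group $\sigma$ is diagonalizable on $\mathcal A$.

Call $a\in\mathcal A$ *homogeneous*, of *weight* $\gamma$ and *degree* $m$, if
$$a\lhd K_\omega=q^{-(\omega,\gamma)/2}a,\qquad\sigma_t(a)=q^{-2itm}a.$$
Such elements span $\mathcal A$. Invariance gives $\varphi((a\lhd X_r^\pm)b)=-q_r^{\mp1}\varphi(a(b\lhd X_r^\pm))$. With the KMS condition, this shows that $a\lhd X_r^\pm$ has weight $\gamma\pm\alpha_r$ and degree $m\pm(\rho,\alpha_r)$. Hence the homogeneous elements with $m=(\rho,\gamma)$ span a $U$-stable $*$-subalgebra. We call its elements *neutral*.

A Levi subgroup of $\mathbb G$ is the quantum subgroup given by all $K_\omega$ and the $X_r^\pm$ for $r$ in a subset of $I$. The empty set gives the torus $\mathbb T$. For $\{r\}$ we denote the subgroup by $\mathbb L_r$ and the subalgebra of $U$ or $U^\varepsilon$ by $U_r$.

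**Lemma 1.1.** *Let $\mathbb L$ be a Levi subgroup, $F\subseteq\mathcal A$ a finite-dimensional $\mathbb L$-stable subspace, and $f\in M$ an $\mathbb L$-invariant projection. Then the largest projection $p$ with $fFp=0$ is $\mathbb L$-invariant. So is the central support of $f$.*

*Proof.* Choose a basis $x_k$ of $F$ transforming by a unitary corepresentation. Then $\sum_k x_k^*fx_k$ is invariant, and $p$ is its kernel projection. The central support of $f$ is the supremum of the projections $1-p$ as $F$ varies. ∎

For $\mathbb L=\mathbb G$, $f=1$ and $F\neq0$, this sum is a non-zero scalar. So a non-zero $U$-submodule of $\mathcal A$ cannot annihilate a non-zero vector in a unital $*$-representation. In particular, equivariant unital $*$-homomorphisms defined on $U$-stable $*$-subalgebras of $\mathcal A$ are injective.

For finite-dimensional unitary modules $V,V'$, let $U$ act on $\mathcal A\otimes B(V,V')$ by
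$$(a\otimes y)\lhd h=(a\lhd h_{(2)})\otimes S(h_{(1)})yh_{(3)}.$$
Write $x_{u',u}=(1\otimes u'^*)x(1\otimes u)$. The invariant elements form a finite-dimensional space $\mathrm{Inv}(V,V')$, characterized by
$$x_{u',h_{(2)}u}\lhd h_{(1)}=x_{h^*u',u}\qquad(h\in U).\tag{1.3}$$
Let $\mathrm{Mor}(V,V')$ consist of the invariants with neutral entries. The invariant functional $\phi=\varphi\otimes\mathrm{Tr}(K_\rho^{-4}\,\cdot\,)$ has these in its centralizer, so it is a trace on the C\*-category $\mathrm{Mor}$.

The quantum homogeneous spaces *equivariantly Morita equivalent* to $M$ are the corners of the $M\otimes B(V)$ by minimal invariant projections. They have the same centre as $M$, and the same number of type I factor summands.

The *symbol* of $x\in\mathrm{Inv}(V_\mu,V_\nu)$ is $\langle x\rangle=x_{v_\nu,v_\mu}$. It has weight $\mu-\nu$.

**Lemma 1.2.**

1. *For $h\in U^+_\beta$ we have $x_{h^*v_\nu,v_\mu}=q^{(\beta,\mu)/2}\langle x\rangle\lhd h$.*
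2. *If $a\in\mathcal A$ has weight $\gamma$, then for all large $\mu$ it is the symbol of some $x\in\mathrm{Inv}(V_\mu,V_{\mu-\gamma})$. If $a$ is neutral, so are the entries of $x$.*
3. *For $x\in\mathrm{Inv}(V_\mu,V_\mu)$ and any unit vector $u$, we have $\phi(x)=d_\mu\varphi(x_{u,u})$.*

*Proof.* Part 1 is (1.3) with $u=v_\mu$. If $\langle x\rangle=0$, it gives $x(1\otimes v_\mu)=0$. By (1.3), the vectors $u$ with $x(1\otimes u)=0$ form a submodule, so $x=0$.

Let $F=a\lhd U$. The symbol thus injects the invariants of $F\otimes B(V_\mu,V_{\mu-\gamma})$ into the weight space $F(\gamma)$. For large $\mu$ the dimensions agree, by the tensor product rule. This proves 2.

Applying $\varphi$ to (1.3) shows that $(\varphi\otimes\mathrm{id})(x)$ is an intertwiner, hence a scalar. This proves 3. ∎

We embed $V_{\nu+\mu}$ in $V_\nu\otimes V_\mu$ by $v_{\nu+\mu}=v_\nu\otimes v_\mu$.

**Lemma 1.3.** *Let $x\in\mathrm{Inv}(V_\nu,V_{\nu'})$, and let $y_\mu\in\mathrm{Inv}(V_{\nu+\mu},V_{\nu+\mu})$ be projections with $(x\otimes1)y_\mu=0$. Then $\|\langle x\rangle\langle y_\mu\rangle\|\to0$ as $\mu\to\infty$.*

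*Proof.* Let $C$ denote the projection of either tensor product of $V_\nu$ and $V_\mu$ onto $V_{\nu+\mu}$. For $u\in V_\nu$ of weight $\nu-\beta$ and $h\in U_\beta^+$,
$$h(u\otimes v_\mu)=q^{(\beta,\mu)/2}hu\otimes v_\mu,\qquad h(v_\mu\otimes u)=q^{-(\beta,\mu)/2}v_\mu\otimes hu.$$
Since $U^+_\beta$ separates the vectors of weight $\nu+\mu-\beta$ in $V_{\nu+\mu}$, we get $C(u\otimes v_\mu)=q^{(\beta,\mu)}C(v_\mu\otimes u)$. This tends to zero if $\beta\ne0$.

Summing over an orthonormal weight basis of $V_\nu$, the hypothesis gives
$$\sum_u x_{v_{\nu'},u}\,(y_\mu)_{u\otimes v_\mu,\,v_\nu\otimes v_\mu}=0.$$
The term with $u=v_\nu$ is $\langle x\rangle\langle y_\mu\rangle$, and all others tend to zero. ∎

## 2. Highest weight theory for atoms

An *atom* of $M$ is a direct summand $B(H)$. Fix one, with quotient map $\pi$, which we often omit from the notation. On it $\varphi=\mathrm{Tr}(D\,\cdot\,)$, with $D$ positive, injective and of trace class. Let $H^\circ$ be the span of the eigenvectors of $D$. An element of degree $m$ multiplies eigenvalues of $D$ by $q^{-2m}$.

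The connected group $\mathbb T$ preserves the atom. Projective representations of a torus lift, so $\mathbb T$ acts through a unitary representation commuting with $D$. This grades $H^\circ$ by $P$.

Every homogeneous finite rank operator on $H^\circ$ agrees, on any given finite-dimensional subspace, with a homogeneous element of $\mathcal A$. To see this, compress the weakly dense algebra $\pi(\mathcal A)$ to a large finite sum of eigenspaces, and take a homogeneous component. So $H^\circ$ is a simple $\mathcal A$-module. Having countable dimension, it has only scalar endomorphisms.

An *implementation of signature $\varepsilon$* is a $*$-representation $\theta$ of $U^\varepsilon$ on $H^\circ$ with the following properties. The $\theta(K_\omega)$ are positive and commute with $D$, the operator $\theta(X_r^+)$ multiplies eigenvalues of $D$ by $q_r^{-2}$, and
$$a\,\theta(h)=\theta(h_{(1)})(a\lhd h_{(2)})\qquad(a\in\mathcal A,\ h\in U^\varepsilon).\tag{2.1}$$
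Equivalently, $\pi(a\lhd h)=\theta(S(h_{(1)}))\pi(a)\theta(h_{(2)})$ for $h\in U$. By the remark after Lemma 1.1, an element of $\mathcal A$ that annihilates a non-zero $\theta$-submodule is zero.

**Theorem 2.1.** *Every atom of a quantum homogeneous space has an implementation. Its signature $\varepsilon\in\{-1,0,1\}^I$ is unique.*

Fix a unit weight vector $\xi$ with $D\xi=\|D\|\xi$, and let $p_\xi\in B(H)\subseteq M$ be the projection onto it. Let $\Pi_\mu$ be the smallest projection in $\mathrm{Mor}(V_\mu,V_\mu)$ fixing $\xi\otimes v_\mu$. Any morphism $y$ that annihilates $\xi\otimes v_\mu$ satisfies $y\Pi_\mu=0$.

**Lemma 2.2.** *We have $\langle\Pi_\mu\rangle\to p_\xi$ $\sigma$-weakly as $\mu\to\infty$.*

*Proof.* Let $g$ be a limit point, so that $p_\xi\le g\le1$. Let $a\in\mathcal A$ have weight and degree zero, with $a\xi=0$. Write $a=\langle x\rangle$ with $x\in\mathrm{Mor}(V_\nu,V_\nu)$.

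The operator $x$ commutes with $D\otimes K_\rho^{-4}$, whose top eigenspace lies in $H\otimes v_\nu$. Hence $x(\xi\otimes v_\nu)=a\xi\otimes v_\nu=0$. It follows that $(x\otimes1)\Pi_{\nu+\mu}=0$, and Lemma 1.3 gives $ag=0$.

The elements of weight and degree zero are weakly dense in the fixed point algebra $M_0$ of $\mathbb T$ and $\sigma$. The map $a\mapsto a\xi$ is normal and of finite rank on $M_0$. So the elements $a$ above are weakly dense in its kernel, which contains $1-p_\xi$. Thus $(1-p_\xi)g=0$, and $g=p_\xi$. ∎

**Lemma 2.3.** *The left ideal $\mathcal I=\{a\in\mathcal A\mid a\xi=0\}$ is stable under all $\lhd X_r^+$.*

*Proof.* Suppose not. Choose a homogeneous $a\in\mathcal I$ and $h\in U^+_\beta$ with $\eta=(a\lhd h)\xi\ne0$, such that $(\rho,\beta)>0$ is minimal. Take a homogeneous $b$ acting as $\xi\eta^*$ on the $D$-eigenspace containing $\eta$. If $h'\in U^+_{\beta'}$ and $(\rho,\beta')=(\rho,\beta)$, minimality and the Leibniz rule give
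$$((ba)\lhd h')\xi=(b\lhd K_{\beta'}^{-1})(a\lhd h')\xi\in\mathbb C\xi.$$
This is non-zero for $h'=h$.

Replace $a$ by $ba$. Then $a\lhd h$ has weight and degree zero, so $a$ is neutral of weight $-\beta$. Moreover, $(a\lhd h')\xi=0$ whenever $(\rho,\beta')\neq(\rho,\beta)$. For smaller $(\rho,\beta')$ this is minimality. For larger $(\rho,\beta')$ it holds because $\xi$ has the top eigenvalue.

For large $\mu$, write $a=\langle x\rangle$ with $x\in\mathrm{Mor}(V_\mu,V_{\mu+\beta})$. By Lemma 1.2(1), $x(\xi\otimes v_\mu)$ is a non-zero multiple of $\xi\otimes u$ for some unit vector $u$. The range projection $\Pi$ of $x\Pi_\mu$ therefore satisfies $\Pi_{u,u}\ge p_\xi$. As $\phi$ is a trace,
$$d_{\mu+\beta}\,\varphi(p_\xi)\le\phi(\Pi)\le\phi(\Pi_\mu)=d_\mu\,\varphi(\langle\Pi_\mu\rangle).$$
Letting $\mu\to\infty$, Lemma 2.2 gives $q^{-2(\rho,\beta)}\le1$, a contradiction. ∎

*Proof of existence in Theorem 2.1.* For $h$ in the Hopf subalgebra generated by the $K_\omega$ and $X_r^+$, Lemma 2.3 allows us to define
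$$\theta(h)a\xi=(a\lhd S^{-1}(h))\xi.$$
This is a representation satisfying (2.1) and the conditions involving $D$. The eigenspaces of $D$ are finite-dimensional, so $\theta(X_r^+)$ has an adjoint $\theta(X_r^-)$ on $H^\circ$. Taking adjoints gives (2.1) for $X_r^-$. Thus (2.1) holds on the Hopf algebra presented like $U$, but without the Serre and commutator relations.

Each omitted relator $R$ of $U$ satisfies $\Delta R=R\otimes K_\gamma+K_\gamma^{-1}\otimes R$ for some $\gamma$, and acts as zero on $\mathcal A$. By (2.1), $\theta(R)\theta(K_\gamma)^{-1}$ commutes with $\mathcal A$, so it is a scalar. This scalar vanishes if $R$ has non-zero weight.

The only remaining relators are those for $[X_r^+,X_r^-]$, where $\gamma=2\alpha_r$. They give (1.1) with $\eta=+$ and some real $\varepsilon_r$. Finally, rescale by (1.2). ∎

Uniqueness is the case $W=M$ of the next lemma.

**Lemma 2.4.** *Let $W\subseteq M$ be a von Neumann subalgebra stable under $\mathbb G$ and $\sigma$. Suppose $\pi|_W$ is a sum of multiples of finitely many atoms $H_c$ of $W$. Let $\theta$ and $\theta_c$ be implementations, of signatures $\varepsilon$ and $\varepsilon^c$. Then $H^\circ=\bigoplus_c\mathcal K_c\otimes H_c^\circ$, and on the summand $c$,*
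$$\theta(K_\omega)=k_\omega\otimes\theta_c(K_\omega),\qquad\theta(X_r^\pm)=x_r^\pm\otimes\theta_c(K_{\alpha_r})+k_{\alpha_r}^{-1}\otimes\theta_c(X_r^\pm).$$
*The $k_\omega$ are positive and simultaneously diagonalizable, $x_r^-=(x_r^+)^*$, and (1.1) holds for the pair $(\varepsilon,\varepsilon^c)$. Each vector of $\mathcal K_c$ is annihilated by all sufficiently long words in the $x_r^+$. If $\dim\mathcal K_c=1$, then $\varepsilon=\varepsilon^c$.*

*Proof.* The group $\sigma$ restricts to the modular group of $W$. So on each isotypic part $D=D_c'\otimes D_c$, with $D_c'$ of trace class. Let $\mathcal K_c$ be the span of the eigenvectors of $D_c'$.

The commutant of the core of $W$ in $\mathrm{End}(H^\circ)$ is $\bigoplus_c\mathrm{End}(\mathcal K_c)\otimes1$. Comparing (2.1) for $\theta$ and the $\theta_c$ first gives the $k_\omega$. It then shows that
$$\Big(\theta(X_r^\pm)-\bigoplus_c k_{\alpha_r}^{-1}\otimes\theta_c(X_r^\pm)\Big)\Big(\bigoplus_c1\otimes\theta_c(K_{\alpha_r})^{-1}\Big)$$
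lies in the commutant, which gives the $x_r^\pm$. Substitution into the relations for $\theta$ yields (1.1), as the cross terms cancel.

The operator $x_r^+$ multiplies eigenvalues of the bounded operator $D'_c$ by $q_r^{-2}$, which proves the nilpotence. If $\dim\mathcal K_c=1$, then $x_r^\pm=0$ and $\varepsilon_rk_{\alpha_r}^4=\varepsilon_r^c$. ∎

## 3. The factors of $W^\varepsilon_\lambda$

Let $V^\varepsilon_\lambda$ be unitarizable, and put $\mathcal B=B^\varepsilon_\lambda$ and $W=W^\varepsilon_\lambda$. For $\omega\in P^+$, let $Z_\omega\in\mathcal B$ be the image of $K_\omega^{-4}$, and put $Z_r=Z_{\omega_r}$.

By [6, Lemma 3.7], the module $Z_r\lhd U_r$ contains elements $X_r$, $Y_r=X_r^*$ and $T_r$ with the following properties. The element $X_r$ is a non-zero multiple of the image of $K_{\alpha_r}K_{\omega_r}^{-4}X_r^+$. The $U_r$-invariant component of $Z_r$ is $T_r/(q_r+q_r^{-1})$. Finally,
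$$\begin{aligned}Y_rX_r&=-\varepsilon_rZ_{2\omega_r-\alpha_r}+q_r^{-1}T_rZ_r-q_r^{-2}Z_r^2,\\ X_rY_r&=-\varepsilon_rZ_{2\omega_r-\alpha_r}+q_rT_rZ_r-q_r^{2}Z_r^2.\end{aligned}\tag{3.1}$$

Let $a$ be an atom of $W$, with unit $z_a$, quotient map $\pi_a$, and implementation $\theta_a$ of signature $\varepsilon^a$. The operator $\theta_a(K_{\omega_r}^4)\pi_a(Z_r)$ commutes with $\mathcal B$, so it is a real scalar $c_r\ne0$. Hence
$$\pi_a(Z_r\lhd h)=c_r\,\theta_a(K_{\omega_r}^{-4}\lhd h)\qquad(h\in U).$$
It follows that $H_a^\circ$ is a simple highest weight module for $\theta_a$. Also, the density of $\varphi$ on $H_a$ is proportional to $\theta_a(K_\rho^{-4})$.

Let $\xi_a$ be the highest weight vector and $p_a\in W$ the projection onto it. Define a character $t^a\colon P\to\mathbb R^\times$ by $Z_\omega\xi_a=t^a(\omega)\xi_a$. It determines $a$ [6, proof of Proposition 3.12]. Comparing (3.1) with the same relation in $U^{\varepsilon^a}$ gives
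$$\varepsilon_r^a=\varepsilon_r\operatorname{sgn}t^a(\alpha_r).\tag{3.2}$$

**Lemma 3.1.** *Let $e$ be the smallest $\mathbb L_r$-invariant projection above $p_a$. If $\varepsilon_r^a\ge0$, then $e\le z_a$. If $\varepsilon_r^a=-1$, there is an atom $b=a\cdot r$ with*
$$t^b(\omega_s)=t^a(\omega_s)\ \ (s\ne r),\qquad t^b(\omega_r)=\varepsilon_rq_r^2\,t^a(\omega_r-\alpha_r).\tag{3.3}$$
*In that case $t^a(\omega_r)t^b(\omega_r)<0$, and $e$ projects onto the closure of $\theta_a(U_r)\xi_a\oplus\theta_b(U_r)\xi_b$.*

*Proof.* Put $t=t^a(\omega_r)$ and $t'=\varepsilon_rq_r^2t^a(\omega_r-\alpha_r)$, so that $\operatorname{sgn}(tt')=\varepsilon_r^a$. By (3.1), $q_rT_r\xi_a=(t+t')\xi_a$. The elements
$$q_rT_r-t-t',\qquad X_s,\qquad Z_s-t^a(\omega_s)\qquad(s\ne r)$$
annihilate $\theta_a(U_r)\xi_a$, and hence so do their $U_r$-translates. By Lemma 1.1 they annihilate $e$. Therefore
$$Y_rX_re=-q_r^{-2}(Z_r-t)(Z_r-t')e,\qquad X_rY_re=-q_r^{-2}(q_r^2Z_r-t)(q_r^2Z_r-t')e.\tag{3.4}$$

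Let $c$ be an atom with $\pi_c(e)\neq0$. Since $e$ is a weak limit of $U_r$-invariant elements of $\mathcal B$, it preserves $H_c^\circ$ and commutes with $\theta_c(U_r)$. Its range thus contains a non-zero vector annihilated by $X_r$. This vector is annihilated by all $X_s$, so it is a multiple of $\xi_c$.

Thus $t^c(\omega_s)=t^a(\omega_s)$ for $s\ne r$, and $t^c(\omega_r)\in\{t,t'\}$. So $c$ is either $a$ or an atom $b$ satisfying (3.3). The eigenvalues of the $Z_s$ also force $eH_c^\circ=\theta_c(U_r)\xi_c$.

Positivity of $X_rY_r$ at $\xi_a$ gives $t'/t\le q_r^2$. If $b$ occurs, positivity at $\xi_b$ gives $t/t'\le q_r^2$ as well, and so $tt'<0$.

Conversely, suppose $tt'<0$ and $e\le z_a$. By (3.4), the vectors $Y_r^n\xi_a$ are all non-zero. On them $Z_r$ has eigenvalues $q_r^{2n}t$, and the density of $\varphi$ has eigenvalues proportional to $q_r^{2n}$. Hence $\varphi(eZ_r)/\varphi(e)=t/(1+q_r^2)$. But invariance gives
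$$\frac{\varphi(eZ_r)}{\varphi(e)}=\frac{\varphi(eT_r)}{(q_r+q_r^{-1})\varphi(e)}=\frac{t+t'}{1+q_r^2},$$
a contradiction. ∎

We call $a\mapsto a\cdot r$ a *move*. By (3.2) and (3.3),
$$\varepsilon_s^{a\cdot r}=(-1)^{a_{rs}}\varepsilon_s^a,\qquad(a\cdot r)\cdot r=a.$$

**Theorem 3.2.** *Any two atoms of $W^\varepsilon_\lambda$ are connected by moves. There are exactly $[\mathsf W_J:\mathsf W_\varepsilon]$ atoms. Their signatures run through the orbit $\mathsf W_J\varepsilon$, each occurring $|\Gamma_\varepsilon|$ times.*

*Proof.* Take a non-empty set of atoms closed under moves. By Lemmas 1.1 and 3.1, the sum of their units is invariant under every $\mathbb L_r$. It is then $\mathbb G$-invariant, so it equals $1$.

The completion of $V^\varepsilon_\lambda$ is itself an atom $a_0$. Indeed, by (c) it is an irreducible representation of the norm closure of $\mathcal B$ in $B(\bigoplus H_a)$. It does not vanish on the compact operator $Z_\rho$, so it is a subrepresentation of $\bigoplus H_a$.

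Choose a character $\chi\colon P\to\mathbb C^\times$ with $\chi(\alpha_r)=\varepsilon_r$ for $r\in J$. Put
$$\tau^a(\omega)=\chi(\omega)^{-1}q^{-2(\rho,\omega)}t^a(\omega),\qquad\tau=\tau^{a_0}.$$
Then (3.2) and (3.3) read $\varepsilon^a_r=\operatorname{sgn}\tau^a(\alpha_r)$ for $r\in J$, and $\tau^{a\cdot r}=\tau^a\circ s_r$.

A move from $\tau\circ w$ to $\tau\circ ws_r$ is therefore possible exactly when $\varepsilon$ is $-1$ on the root $w\alpha_r$. So the characters which occur are the $\tau\circ w$ for which the $\mathsf W_J$-chamber of $w$ lies in the fundamental chamber of $\mathsf W_\varepsilon$. These $w$ represent the cosets $\mathsf W_\varepsilon\backslash\mathsf W_J$, and the corresponding signatures are $\varepsilon\circ w$.

These characters are distinct. By Steinberg's connectedness theorem [14], applied to a Levi subgroup of the simply connected complex group, the stabilizer of $\tau$ in $\mathsf W_J$ is generated by reflections in roots with $\tau(\alpha)=1$. It is thus contained in $\mathsf W_\varepsilon$. ∎

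## 4. Finite direct sums of type I factors

**Theorem 4.1.** *Let $M$ be a quantum homogeneous space with an atom of signature $\varepsilon$. After an equivariant Morita equivalence, there is an equivariant unital inclusion $W^\varepsilon_\lambda\subseteq M$, with $V^\varepsilon_\lambda$ unitarizable and $B^\varepsilon_\lambda$ neutral, such that $p_{a_0}$ is minimal in $M$.*

*Proof.* We use the notation of Section 2.

*Step 1: choice of a corner.* Let $\theta_\mu=(\theta\otimes\mathrm{id})\Delta$ act on $H^\circ\otimes V_\mu$. It implements the action on $\mathcal A\otimes B(V_\mu)$. The vector $v=\xi\otimes v_\mu$ generates a unitary highest weight module $N\cong V^\varepsilon_\lambda$ inside the range of $\Pi_\mu$. For large $\mu$, the weight $\lambda$ is dominant. Let $f$ be the projection onto $\overline N$, and put $D_\mu=D\otimes K_\rho^{-4}$.

Since $\xi^*\theta(X_r^-)=0$, the map $\xi^*\otimes1$ sends $N$ onto $V_\mu$. It intertwines $D_\mu$ with $\|D\|K_\rho^{-4}$. Comparing multiplicities of eigenvalues gives $\phi(f)\ge d_\mu\|D\|=d_\mu\varphi(p_\xi)$. By Lemma 2.2,
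$$\phi(\Pi_\mu-f)\le d_\mu\,\varphi(\langle\Pi_\mu\rangle-p_\xi)=o(\|D_\mu\|).$$
So for any fixed $c>0$ and all large $\mu$:

> $(*)$ Every eigenvector of $D_\mu$ in the range of $\Pi_\mu$, with eigenvalue at least $c\|D_\mu\|$, lies in $N$.

In particular, the top eigenspace in this range is $\mathbb Cv$. If $\Pi'\le\Pi_\mu$ is a projection in $\mathrm{Mor}(V_\mu,V_\mu)$, then either $\Pi'$ or $\Pi_\mu-\Pi'$ fixes $v$. Hence $\Pi_\mu$ is minimal in $\mathrm{Mor}(V_\mu,V_\mu)$. This is the fixed point algebra of a one-parameter group on the finite-dimensional C\*-algebra $\mathrm{Inv}(V_\mu,V_\mu)$, so $\Pi_\mu$ is minimal there too. Put $M_\mu=\Pi_\mu(M\otimes B(V_\mu))\Pi_\mu$.

*Step 2: the embedding.* Let $F=\sum_rF_r$. An equivariant map $j\colon F\to\mathrm{End}(N)$ is determined by the functional $v^*j(\cdot)v$. Indeed, $j(F)v$ is graded and stable under the $X_r^+$, so it is zero or contains $v$. If it is zero, then $j=0$ by (2.1).

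The same applies to equivariant maps $F\to B(V_\mu)$. For large $\mu$ these form a space of dimension $\dim F(0)$, so every $\mathbb T$-invariant functional on $F$ arises from one of them. Choose $j'\colon F\to B(V_\mu)$ with $v_\mu^*j'(y)v_\mu=v^*\theta_\mu(y)v$, and define
$$j\colon F\to M_\mu,\qquad j(y)=\Pi_\mu(1\otimes j'(y))\Pi_\mu.$$
This map is equivariant, with neutral values. The degrees that occur lie in a finite set independent of $\mu$.

By $(*)$, for large $\mu$ both $j(F)v$ and $j(F)^*v$ lie in $N$. By (2.1), $j(F)$ and $j(F)^*$ then preserve $N$. The functionals at $v$ agree, so $j(y)|_N=\theta_\mu(y)|_N$.

Let $\mathcal B$ be the unital $*$-algebra generated by $j(F)$. By (a), restriction to $N$ is an equivariant $*$-homomorphism of $\mathcal B$ onto $B^\varepsilon_\lambda$. It is injective by the remark after Lemma 1.1, and it preserves the invariant states. Hence $\mathcal B''\cong W^\varepsilon_\lambda$.

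*Step 3: the minimal projection.* Replace $M$ by $M_\mu$ and $\xi$ by $v$, and form the projections $\Pi_\nu$ for these new data.

The unitary module $N\otimes V_\nu$ is a finite direct sum of simple modules with highest weights $\lambda+\nu'$, where $\nu'$ is a weight of $V_\nu$. The summand $N_\nu$ generated by $\xi\otimes v_\nu$ is the only one with $\nu'=\nu$. For the others, $|\lambda+\rho+\nu'|<|\lambda+\rho+\nu|$. By (b), some central element of $U^\varepsilon$ acts as the projection onto $N_\nu$.

By (a), this projection comes from a projection $\Pi_\nu'\in\mathcal B\otimes B(V_\nu)$. It is invariant and fixes $\xi\otimes v_\nu$, so $\Pi_\nu\le\Pi_\nu'$. As $\Pi_\nu$ fixes $N_\nu$, the difference $\Pi_\nu'-\Pi_\nu$ annihilates $N\otimes V_\nu$. Its entries annihilate $N$, so they vanish.

Thus $\langle\Pi_\nu\rangle\in\mathcal B$, and Lemma 2.2 gives $p_\xi\in\mathcal B''$. This projection is $p_{a_0}$, and it is minimal in $M$. ∎

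From now on $W=W^\varepsilon_\lambda\subseteq M$ is as in Theorem 4.1. Its core $\mathcal B$ is neutral, so $W$ is stable under $\sigma$ and Lemma 2.4 applies. The projection $e$ of Lemma 3.1 is the support of the $\mathbb L_r$-average of $p_a$. It is therefore the same whether computed in $W$ or in $M$.

**Proposition 4.2.** *Let $a$ be an atom of $W$ with $p_a$ minimal in $M$. Suppose that $\varepsilon_r^a=-1$, and that $r$ has a neighbour in $J$ in the Dynkin diagram. Then $p_{a\cdot r}$ is minimal in $M$.*

*Proof.* Put $b=a\cdot r$. Let $B(H)$ be the atom of $M$ containing $p_a$, with implementation $\theta$. In Lemma 2.4 we have $\dim\mathcal K_a=1$, so $\theta$ has signature $\varepsilon^a$. Lemma A.1 then shows that $k_{\alpha_r}=1$ on $\mathcal K_b$.

The projection $e$ commutes with $\theta(U_r)$, and $eH^\circ$ is the sum of the $\theta(U_r)$-stable spaces
$$L_+=\mathcal K_a\otimes\theta_a(U_r)\xi_a,\qquad L_-=\mathcal K_b\otimes\theta_b(U_r)\xi_b.$$
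Along a $U_r$-string, both $Z_r$ and $K_{\alpha_r}^{-2}$ change by $q_r^2$ at each step. As $k_{\alpha_r}$ is scalar on $\mathcal K_a$ and on $\mathcal K_b$, we get $Z_r=c_\pm\theta(K_{\alpha_r}^{-2})$ on $L_\pm$, with $c_+c_-<0$. If $L_-=0$, take $c_-=-c_+$.

Let $x\in\mathcal A$ have weight $\gamma$ and satisfy $\varphi(\mathcal Bx)=0$. Minimality of $p_a$ gives $z_aMz_a=z_aW$. Since $z_a$ is fixed by $\sigma$, we have $\varphi(wz_axz_a)=\varphi(wx)=0$ for all $w\in z_aW$. Hence $z_axz_a=0$, and $exL_+\subseteq L_-$. Put
$$y=Z_rx-\kappa\,xZ_r,\qquad\kappa=q^{-(\gamma,\alpha_r)}c_-/c_+<0.$$
Then $eyL_+=0$. By (2.1), $e(y\lhd U_r)L_+=0$, so $e(y\lhd U_r)p_a=0$ in $M$. Lemma 1.1 gives $eye=0$. Compressing by $p_b\le e$, we find
$$(1-\kappa)\,t^b(\omega_r)\,p_bxp_b=0.$$

So $p_bxp_b=0$. The algebra $\mathcal A$ is spanned by $\mathcal B$ and such elements $x$. Therefore $p_b\mathcal Ap_b=\mathbb Cp_b$. ∎

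**Theorem 4.3.** *Let $M$ be a quantum homogeneous space with an atom of signature $\varepsilon$. Suppose every $r$ with $\varepsilon_r=-1$ has a neighbour in $J$. Then $M$ is equivariantly Morita equivalent to an extension of some $W^\varepsilon_\lambda$, of a degree $k$ dividing $|\Gamma_\varepsilon|$. In particular, $M$ is a direct sum of $[\mathsf W_J:\mathsf W_\varepsilon]/k$ type I factors.*

*Proof.* Moves do not change the sign at an isolated vertex of $J$. So Theorems 3.2 and 4.1 and Proposition 4.2 show that all $p_a$ are minimal in $M$. Hence $M$ is a direct sum of type I factors. These are indexed by the classes $[a]$ of atoms of $W$, where $a\sim c$ if $p_a$ and $p_c$ are equivalent in $M$. By Lemma 2.4, equivalent atoms have the same signature.

Suppose $\varepsilon_r^a=-1$. By Lemmas 1.1 and 3.1, the smallest $\mathbb L_r$-invariant central projection of $M$ above the factor $[a]$ consists of the factors $[a]$ and $[a\cdot r]$. Thus $[a\cdot r]$ depends only on $[a]$.

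Moves are involutive and connect all atoms, so all classes have the same size $k$. The $|\Gamma_\varepsilon|$ atoms of a given signature form a union of classes. Hence $k$ divides $|\Gamma_\varepsilon|$. ∎

## 5. The case of a vanishing $\varepsilon_r$

We call $M$ *induced* from $\mathbb L$ if $\mathcal A\cong\mathrm{Pol}(\mathbb G)\,\square_{\mathbb L}\,\mathcal A'$ for the core $\mathcal A'$ of an ergodic action of $\mathbb L$. Induction commutes with tensoring by $B(V)$ and preserves fixed point algebras. So this property is invariant under equivariant Morita equivalence.

**Proposition 5.1.** *If $M$ has an atom whose signature satisfies $\varepsilon_r=0$, then $M$ is induced from the Levi subgroup $\mathbb L$ obtained by omitting the simple root $-w_0\alpha_r$, where $w_0$ is the longest element of $\mathsf W$.*

*Proof.* We may assume $W^\varepsilon_\lambda\subseteq M$ as in Theorem 4.1.

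*A flag manifold inside $M$.* Let $\eta_1,\dots,\eta_n$ be an orthonormal weight basis of $V_{\omega_r}$, with $\eta_1$ highest and $\eta_n$ lowest. Define $u_j\in\mathrm{Pol}(\mathbb G)$ by $u_j(h)=\eta_j^*h\eta_n$. Let $\zeta$ be $0$ at $r$ and $1$ elsewhere. By the main theorem of [9], $B^\zeta_0$ is equivariantly isomorphic to $\mathcal F=\mathrm{Pol}(\mathbb G/\mathbb L)$. Under this isomorphism $Z_r$ corresponds to $u_1^*u_1$, whose translates generate $\mathcal F$.

Since $\varepsilon_r=\zeta_r=0$, the algebra $U_q(\mathfrak g;\varepsilon,\zeta)$ has a module $\mathcal K$ of highest weight $\lambda$ on which $X_r^\pm=0$. On it $K_{\omega_r}$ is a positive scalar. So on $\mathcal K\otimes V_0^\zeta$, each $K_{\omega_r}^{-4}\lhd h$ acts as a fixed positive multiple of $1\otimes(u_1^*u_1\lhd h)$. Passing to the subquotient $V^\varepsilon_\lambda$ gives an equivariant $*$-embedding $\mathcal F\subseteq\mathcal B$, under which $u_1^*u_1$ is a positive multiple of $Z_r$.

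*Normality of $Z_r$.* Apply Lemma 2.4 to the given atom. On each $\mathcal K_c$, the operator $x_r^+$ is locally nilpotent and commutes with its adjoint, so it is zero. Hence $k_{\omega_r}$ commutes with all $x_s^\pm$. It follows that $\pi(Z_r)=g\,\theta(K_{\omega_r}^{-4})$, where $g$ is invertible on $H^\circ$ and commutes with $\theta$. Consequently $g\,\theta(F_r)\subseteq\pi(\mathcal A)$.

Let $z\in F_r$ be the invariant component of $K_{\omega_r}^{-4}$. Then $g\,\theta(z)=\varphi(Z_r)\ne0$. Applying (2.1) with $h=z$, and using $\Delta z\in F_r\otimes U$, we get $g\pi(\mathcal A)g^{-1}\subseteq\pi(\mathcal A)$. As $\pi$ is injective on $\mathcal A$, this gives $Z_r\mathcal A\subseteq\mathcal AZ_r$. Taking adjoints gives equality.

*The fibre.* Let $m_j$ be the height of $\omega_r-\mathrm{wt}(\eta_j)$, and let $G_k$ be the span of the $u_i^*u_j$ with $m_i+m_j\le k$. Modulo $G_k$, the operators $\lhd X_s^+$ act on $G_k$ only through $u_j$, and the $\lhd X_s^-$ only through $u_i^*$. Hence
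$$G_{k+1}=G_k+\sum_{s,\pm}G_k\lhd X_s^\pm.$$
Starting from $G_0=\mathbb CZ_r$, the Leibniz rule gives $G_k\mathcal A=\mathcal AG_k$ for all $k$.

For $k=2m_n-1$, the space $G_k$ is spanned by all $u_i^*u_j$ except $u_n^*u_n$. Since $\sum_ju_j^*u_j=1$, it generates the kernel $\mathcal F^+$ of the counit as a left ideal of $\mathcal F$. So $\mathcal A\mathcal F^+$ is a two-sided $*$-ideal, and $\mathcal A'=\mathcal A/\mathcal A\mathcal F^+$ is an $\mathbb L$-comodule $*$-algebra.

Takeuchi's equivalence [15], which applies to $\mathcal F$ by [12], states that $E\to\mathrm{Pol}(\mathbb G)\,\square_{\mathbb L}\,(E/E\mathcal F^+)$ is bijective for every equivariant right $\mathcal F$-module $E$. Taking $E=\mathcal A$ gives the required isomorphism. Finally, the $\mathbb L$-invariants of $\mathcal A'\otimes B(V)$ form the C\*-algebra $\mathrm{Inv}(V,V)$ for every $V$. So $\mathcal A'$ is the core of an ergodic action. ∎

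*Proof of the Main Theorem.* The implications $3\Rightarrow2\Rightarrow1$ are immediate. Assume 1. Then $M$ has an atom, and by Proposition 5.1 its signature has no zero entry. The Dynkin diagram is connected with at least two vertices, so Theorem 4.3 applies with $J=I$. ∎

## Appendix A. A computation in rank two

The following lemma is modelled on Harish-Chandra's theorem that a non-compact simple real form has non-trivial unitary highest weight modules only if it is Hermitian.

**Lemma A.1.** *Let $r,s$ be adjacent, with $\varepsilon_r=\eta_r=-1$, $\varepsilon_s=\pm1$ and $\eta_s=(-1)^{a_{rs}}\varepsilon_s$. Let $k_\omega$ and $x_j^\pm$ be operators on a pre-Hilbert space with the properties listed in Lemma 2.4, for the pair $(\varepsilon,\eta)$. Then $k_{\alpha_r}=1$.*

*Proof.* Write $k_{\alpha_j}^2=q_j^{h_j}$ for $j\in\{r,s\}$, and $[t]_j=(q_j^t-q_j^{-t})/(q_j-q_j^{-1})$. If $x_j^+v=0$ and $h_jv=hv$, then
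$$\|(x_j^-)^{n+1}v\|^2=[n+1]_j\,\frac{\varepsilon_jq_j^{h-n}-\eta_jq_j^{n-h}}{q_j-q_j^{-1}}\,\|(x_j^-)^nv\|^2.\tag{A.1}$$
So the $j$-string below $v\neq0$ is finite only if $\varepsilon_j=\eta_j$ and $h\in\mathbb N$, and it then ends at $(x_j^-)^hv$. If $\varepsilon_j=\eta_j=-1$, positivity forces $h\le0$. By local nilpotence, all eigenvalues of $h_j$ are then non-positive. This applies to $j=r$.

Let $v$ be a unit weight vector annihilated by $x_r^+$ and $x_s^+$, with $h_rv=\ell v$ and $h_sv=mv$. As $x_s^-$ raises $h_r$ by $-a_{rs}>0$, the $s$-string below $v$ is finite. Hence $\varepsilon_s=\eta_s$, which forces $a_{rs}=-2$, $a_{sr}=-1$ and $q_s=q_r^2$. Moreover $m\in\mathbb N$ and $\ell+2m\le0$.

Suppose $\ell<0$. Then the $r$-string below $v$ is infinite. So $h_s$ is unbounded above, and $\varepsilon_s=\eta_s=1$.

We cannot have $(\ell,m)=(-2,1)$. In that case (A.1) gives $x_r^-x_s^-v=0$, and applying $x_s^+$ gives $x_r^-v=0$. Thus either $m=0$, or $m\ge1$ and $\ell+m+1<0$.

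Write $[t]=[t]_r$, and put
$$u=\frac{x_s^-(x_r^-)^2v}{[\ell-1]}-\frac{[2]\,x_r^-x_s^-x_r^-v}{[\ell]}+\frac{(x_r^-)^2x_s^-v}{[\ell+1]}.$$
When $m=0$ we have $x_s^-v=0$, and the last term is omitted here and below. The operator $-x_r^+$ sends the three monomials to
$$[2][\ell-1]\,x_s^-x_r^-v,\qquad[\ell](x_s^-x_r^-+x_r^-x_s^-)v,\qquad[2][\ell+1]\,x_r^-x_s^-v.$$
So $x_r^+u=0$, and $u$ is orthogonal to the last two monomials.

The operator $x_s^+$ sends the three monomials to $[m+2]_s$, $[m+1]_s$ and $[m]_s$ times $(x_r^-)^2v$. The squared norm of that vector is $[2][\ell][\ell-1]$, and $[t]_s=[2t]/[2]$. Therefore
$$\|u\|^2=[\ell]\left(\frac{[2m+4]}{[\ell-1]}-\frac{[2][2m+2]}{[\ell]}+\frac{[2m]}{[\ell+1]}\right).$$
This equals
$$\frac{[2][2\ell+2m+2]}{[\ell-1][\ell+1]}\quad(m\ge1),\qquad\qquad\frac{[2](q_r^{\ell+1}+q_r^{-\ell-1})}{[\ell-1]}\quad(m=0).$$
Both are negative, a contradiction.

Hence $\ell=m=0$, and $x_r^-v=x_s^-v=0$ by (A.1). Every such $v$ is thus orthogonal to the ranges of $x_r^+$ and $x_s^+$. By local nilpotence, these ranges are zero. So the argument applies to every weight vector, and $h_r=0$. ∎

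## Appendix B. Necessity of the hypotheses

**Proposition B.1.** *If $q_r<1/2$ for some $r$, there is a quantum homogeneous space with infinitely many atoms.*

*Proof.* First let $\mathbb G=SU_q(2)$ with $q<1/2$, and label the irreducible modules $V_n$ by $n\in\mathbb N$. Attach a half-line to each vertex of the graph $\mathbb Z$. At a vertex $y$ at distance $n$ from $\mathbb Z$, put
$$d(y)=Aq^{-n}+(1-A)q^n,\qquad A=\frac{q^{-1}-2}{q^{-1}-q}\in(0,1).$$
This is a positive eigenfunction of the adjacency matrix, with eigenvalue $q+q^{-1}$.

By the classification in [10], this tree with edge costs $d(y')/d(y)$ defines a quantum homogeneous space $M$ with the following description. The space $\mathrm{Inv}(V_1^{\otimes m},V_1^{\otimes n})$ has matrix units indexed by pairs of paths from $0$, of lengths $m$ and $n$, with a common endpoint. On the projection of a path ending at $y$, the functional $\phi$ has value $d(y)$.

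Fix a geodesic $0=y_0,y_1,\dots$ which eventually follows one of the half-lines. Its initial segments give projections $\Pi_n\in\mathrm{Inv}(V_n,V_n)$. Their symbols decrease to an element $p\ge0$, and $\varphi(p)=\lim d(y_n)/d_n>0$.

Any $a\in\mathcal A$ of non-negative weight is the symbol of some $x\in\mathrm{Inv}(V_m,V_{m'})$ with $m'\le m$. We have $x\Pi_m=0$ if $m'<m$, and $x\Pi_m\in\mathbb C\Pi_m$ if $m'=m$. By Lemma 1.3, $ap\in\mathbb Cp$, with the same scalar. Taking adjoints for the negative weights, we get $p'Mp=\mathbb Cp'p$ for the elements $p,p'$ of any two such geodesics.

With $p'=p$, this shows that the support of $p$ is minimal. For different half-lines, $\langle\Pi_m'\rangle p=0$ for large $m$. Hence $p'p=0$ and $p'Mp=0$. So $M$ has infinitely many atoms.

For general $\mathfrak g$, take this example with parameter $q_r$. The tree is bipartite, so the action factors through $SO_{q_r}(3)$, which is a quotient of $\mathbb L_r$. Apply the description of $L^\infty(\mathbb G)$ in [13] to a reduced word for $w_0$ ending in $s_r$. It gives
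$$L^\infty(\mathbb G)\cong B(\mathscr H)\,\bar\otimes\,L^\infty(\mathbb L_r)$$
for a Hilbert space $\mathscr H$, equivariantly for right translation by $\mathbb L_r$. The induced quantum homogeneous space is therefore isomorphic to $B(\mathscr H)\,\bar\otimes\,M$, which has infinitely many atoms. ∎
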